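\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{restateA}{Theorem \ref{series}}
\newtheorem*{restateB}{Corollary \ref{entire}}
\newtheorem*{restateC}{Theorem \ref{pointwise}}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform distribution of infinite sums of prime powers]{Uniform distribution of infinite sums of prime powers, ergodic averages and van der Corput sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi(x)=\sum_{j\ge1}\alpha_jx^{\theta_j}$ be a real series with separated positive exponents whose majorant has logarithmic order less than $3/2$. We prove that $\xi$ is uniformly distributed mod $1$ along the primes and along the integers, unless it is a rational polynomial. For entire functions this replaces Baker's exponent $4/3$ by $3/2$. The same method gives the pointwise ergodic theorem along $[\exp((\log n)^c)]$ and $[\exp((\log p)^c)]$ for $1<c<3/2$; it was known along the integers for $c<8/7$. The main tool is a derivative test for exponential sums whose constants do not depend on the order of the derivatives.
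\end{abstract}

\maketitle

\section{Introduction}

Bergelson, Kolesnik, Madritsch, Son and Tichy derived their results on recurrence along primes from the following theorem. Here $\mathcal P=(p_n)_{n\in\mathbb N}$ is the increasing sequence of primes.

\begin{Theorem}[{\cite[Theorem 2.1]{BKMST}}]\label{old}
Let $\xi(x)=\sum_{j=1}^m\alpha_jx^{\theta_j}$ with real $\alpha_j$ and positive $\theta_j$. If $\xi\notin\mathbb Q[x]$, then $(\xi(p))_{p\in\mathcal P}$ is uniformly distributed (u.d.) mod $1$.
\end{Theorem}

Bergelson, Kolesnik and Son \cite{BKS} later showed that Boshernitzan's criterion \cite{Bos} decides uniform distribution along primes for every Hardy field function of polynomial growth. Much less is known for functions which outgrow all polynomials. For infinite sums, the strongest result known to us dates from 1984.

\begin{Theorem}[Baker \cite{Ba}]\label{baker}
Let $f$ be a transcendental entire function, real on the real axis, such that $|f(z)|\le\exp((\log|z|)^c)$ for some $c<4/3$ and all large $|z|$. Then $(f(p))_{p\in\mathcal P}$ is u.d. mod $1$.
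\end{Theorem}

\begin{Remark}\mbox{}
\begin{enumerate}
\item Theorem \ref{baker} improved on work of Rauzy \cite{Ra} for integers and of Rhin \cite{Rh2} for primes. Wodzak \cite{Wo} extended it to primes in progressions, and Madritsch and Tichy \cite{MT} used it to construct van der Corput sets. Both papers keep the exponent $4/3$.
\item For the particular function $\exp((\log x)^c)$, Karatsuba \cite{Ka1} proved uniform distribution along the integers when $1<c<3/2$. See \cite{BP} and \cite{FK} for refinements in the same range.
\end{enumerate}
\end{Remark}

Our main result contains Theorems \ref{old} and \ref{baker}, and it reaches Karatsuba's exponent with no regularity assumption on the coefficients.

\begin{restateA}[see Section 2]
Let $\xi(x)=\sum_{j=1}^\infty\alpha_jx^{\theta_j}$, where the $\alpha_j$ are real, $\theta_1>0$ and $\inf_j(\theta_{j+1}-\theta_j)>0$. Assume that $\sum_j|\alpha_j|x^{\theta_j}\le\exp((\log x)^c)$ for some $c<3/2$ and all large $x$. If $\xi\notin\mathbb Q[x]$, then $(\xi(p))_{p\in\mathcal P}$ and $(\xi(n))_{n\in\mathbb N}$ are u.d. mod $1$.
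\end{restateA}

\begin{restateB}
Theorem \ref{baker} holds for every $c<3/2$. The same is true along the integers, and along the primes in any reduced residue class.
\end{restateB}

For example, Theorem \ref{baker} applies to $\sum_j\pm\exp(-j^a)x^j$ when $a>4$. Theorem \ref{series} applies to $\sum_j\pm\exp(-j^a)x^{j\theta}$ for all $a>3$ and $\theta>0$.

Our method also treats the following class of regularly growing functions.

\begin{Definition}\label{adm}
A function $f$ is \emph{admissible} if $f(x)=\exp(G(\log x))$ for large $x$, where
\begin{enumerate}[(i)]
\item $G$ is holomorphic in a sector $\{|t|>t_0,\ |\arg t|<\vartheta\}$, is real on the real axis, and satisfies $|G(t)|\le|t|^c$ in the sector for some $c\in(1,3/2)$;
\item $G'(t)\to\infty$ and $G''(t)\ge t^{-3/2}$ as $t\to\infty$ through real values.
\end{enumerate}
\end{Definition}

Examples are $x^{\log\log x}$, $x^{\log\log\log x}$ and $\exp((\log x)^c(\log\log x)^a)$ with $1<c<3/2$ and $a\in\mathbb R$. Theorem \ref{regular} evaluates $\sum_{n\le X}\Lambda(n)e^{2\pi i\lambda f(n)}$ for admissible $f$, uniformly down to $\lambda=0$. This uniformity leads to the next result.

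\begin{restateC}[see Section 3]
Let $f$ be admissible, let $T$ be an invertible measure preserving transformation of a probability space, and let $g\in L^r$ with $r>1$. Then
$$\frac1N\sum_{n=1}^Ng(T^{[f(p_n)]}x)\qquad\text{and}\qquad\frac1N\sum_{n=1}^Ng(T^{[f(n)]}x)$$
converge almost everywhere to the conditional expectation of $g$ on the invariant sets.
\end{restateC}

Daskalakis, Mirek and Wierdl \cite{DMW} recently proved the convergence of the second average for $f(x)=\exp((\log x)^c)$ with $1<c<8/7$. They also obtained variational bounds, which we do not consider. They left open the case of a slowly varying factor in the exponent, as in the third example above. Along primes, Fragkos \cite{Fr} has treated $f(x)=x^c$ for all non-integer $c>1$.

In Section 4 we show that the van der Corput sets of \cite{BKMST} can be built from the functions above in place of non-integer powers.

Let us indicate what is new in the proofs. Karatsuba's general estimate needs a positive proportion of the derivatives of the phase to have prescribed sizes. A lacunary series may offer only one such derivative. Heath-Brown's test \cite{HB} needs only one, but its constant depends on the order, which here can be almost $\sqrt{\log N}$. Proposition \ref{test} uses a Diophantine condition on one derivative and an upper bound for another, and its constants are uniform in the orders. It starts from the bilinear method of Vinogradov and Korobov (see \cite{Ko} for polynomial phases), which shows that a large sum forces most Taylor coefficients to be nearly rational. We then transfer this information to the one derivative we control, by differentiating rational functions. The exponent $3/2$ is the point at which Vinogradov's saving $N^{-\kappa/k^2}$ disappears; we do not claim that it is best possible.

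\section{Equidistribution}

This section is devoted to the following two theorems and their corollaries.

\begin{Theorem}\label{series}
Let $\xi(x)=\sum_{j=1}^\infty\alpha_jx^{\theta_j}$, where the $\alpha_j$ are real, $\theta_1>0$ and $\inf_j(\theta_{j+1}-\theta_j)>0$. Assume that $\sum_j|\alpha_j|x^{\theta_j}\le\exp((\log x)^c)$ for some $c<3/2$ and all large $x$. If $\xi\notin\mathbb Q[x]$, then $(\xi(p))_{p\in\mathcal P}$ and $(\xi(n))_{n\in\mathbb N}$ are u.d. mod $1$.
\end{Theorem}

An admissible $f$ is eventually increasing and convex. Its values on a bounded interval do not matter, so we always assume that $f$ is convex with $f'>0$ on $[0,\infty)$.

\begin{Theorem}\label{regular}
Let $f$ be admissible.
\begin{enumerate}[(i)]
\item Let $\omega=1$ or $\omega=\Lambda$. For every $A>0$ we have, uniformly for $|\lambda|\le\sqrt X$,
$$\sum_{n\le X}\omega(n)e(\lambda f(n))=\int_0^Xe(\lambda f(x))\,dx+O\big(X(\log X)^{-A}\big).$$
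\item If $\lambda\ne0$ and $P\in\mathbb R[x]$, then $(\lambda f(p)+P(p))_{p\in\mathcal P}$ is u.d. mod $1$.
\end{enumerate}
\end{Theorem}

Our notation is as follows.
\begin{enumerate}
\item $e(x)=\exp(2\pi ix)$, $\|x\|$ is the distance from $x$ to $\mathbb Z$, and $|I|$ is the length of an interval $I$.
\item $\Lambda$ is the von Mangoldt function, and $\omega$ stands for either $1$ or $\Lambda$.
\item $N$ is a large real number, $\ell=\log N$ and $L=(\log\ell)^2$.
\item $D_jf(x)=x^jf^{(j)}(x)$ and $(\theta)_j=\theta(\theta-1)\cdots(\theta-j+1)$.
\item A real number $y$ is \emph{$(Q,\eta)$-rational} if $\|qy\|\le\eta$ for some integer $1\le q\le Q$.
\item For $Z\ge1$, $h(y,Z)=\min_{q\in\mathbb N}\max(q,Z\|qy\|)$. Dirichlet's theorem gives $1\le h(y,Z)\le\sqrt Z$.
\item $\kappa$ and $C$ are small and large positive constants, absolute unless stated otherwise. They may change from line to line.
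\end{enumerate}

We first recall Vinogradov's mean value theorem with explicit constants. Let $J_{s,K}(X)$ be the number of solutions of $\sum_{i\le s}(x_i^j-y_i^j)=0$ $(1\le j\le K)$ in positive integers up to $X$.

\begin{Lemma}[{\cite[Chapter VI, Theorem 1]{Ka2}}]\label{vmv}
Let $K\ge2$ and $\tau\ge1$ be integers and let $s=\tau K^2$. For $X\ge1$,
$$J_{s,K}(X)\le s^{6s}(2K)^{4s(K+1)}X^{2s-K(K+1)/2+e^{-\tau}K^2}.$$
\end{Lemma}

The next lemma is a reformulation of the classical bilinear estimate (cf. \cite[\S8.5]{IK}).

\begin{Lemma}\label{bilinear}
Let $K\ge2$ and $\tau,X,Y\ge1$ be integers, let $0<\delta\le1$, and let $|u_x|,|v_y|\le1$. Suppose that $S=\sum_{x\le X}\sum_{y\le Y}u_xv_y\,e\big(\sum_{j=1}^K\beta_jx^jy^j\big)$ satisfies $|S|\ge\delta XY$. Then
$$\prod_{j=1}^K\min\big(h(\beta_j,X^jY^j),X^j,Y^j\big)\le(2/\delta)^{C\tau^2K^4}(XY)^{e^{-\tau}K^2}.$$
\end{Lemma}

\begin{proof}
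Let $s=\tau K^2$ and $M_j=sY^j$. Two applications of H\"older's inequality give
$$|S|^{4s^2}\le(XY)^{4s^2-2s}J_{s,K}(Y)\sum_{|m_1|\le M_1}\cdots\sum_{|m_K|\le M_K}\Big|\sum_{x\le X}e\Big(\sum_j\beta_jm_jx^j\Big)\Big|^{2s}.$$
Majorize the range of $m_j$ by the Fej\'er weight $2\max(0,1-|m_j|/(2M_j))$ and expand the power. The multiple sum is then at most $J_{s,K}(X)\prod_j\Sigma_j$, where
$$\Sigma_j\ll\sum_{|n|\le sX^j}\min\big(M_j,M_j^{-1}\|n\beta_j\|^{-2}\big).$$
Put $Z=X^jY^j$ and $h=h(\beta_j,Z)$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\le Z/h$ and $|q\beta_j-a|<h/Z\le1/q$. The definition of $h$ forces $q\ge h$. On a block of $\lceil q/2\rceil$ consecutive integers $n$, the points $n\beta_j$ are $1/(2q)$-separated mod $1$. Hence
$$\Sigma_j\ll(sX^j/q+1)(M_j+q)\ll s^2Z\,(h^{-1}+X^{-j}+Y^{-j}).$$
It remains to insert Lemma \ref{vmv}.
\end{proof}

The following interpolation lemma adapts to real numbers the idea behind Pad\'e approximation and Berlekamp--Welch decoding. What matters is that the exponents of $Q$ do not depend on $K$.

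\begin{Lemma}\label{pade}
Let $K,W,Q$ be positive integers with $Q\ge(2W)^{2K}$. Let $B$ be a real polynomial of degree at most $K$ such that $B(u)$ is $(Q,\eta)$-rational for at least $2K+1$ integers $u\in[1,W]$. Then there are $v,w\in\mathbb Z[z]$ with $v\ne0$ and $\deg v\le K$ such that, for all complex $|z|\le W$,
$$|v(z)|\le Q^7,\qquad|v(z)B(z)-w(z)|\le Q^9\eta.$$
\end{Lemma}

\begin{proof}
We have $(Q^6+1)^{K+1}>Q^{3(2K+1)}$. By the pigeonhole principle there is $v\neq0$ of degree at most $K$, with integer coefficients bounded by $Q^6$, such that each coefficient of $vB$ is within $Q^{-3}$ of an integer. Let $w$ have these integers as coefficients, and put $E=vB-w$. For $|z|\le W$ we get $|v(z)|\le Q^7$ and $|E(z)|\le Q^{-2}$.

If $\|qB(u)\|\le\eta$ with $q\le Q$, then $|qE(u)|\le1/Q<1/2$, and so
$$|qE(u)|=\|qE(u)\|=\|v(u)qB(u)\|\le Q^7\eta.$$
Lagrange interpolation at $2K+1$ such points gives $|E(z)|\le(2K+1)(2W)^{2K}Q^7\eta\le Q^9\eta$.
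\end{proof}

We now pass from most derivatives of a polynomial to a prescribed one.

\begin{Lemma}\label{chain}
Let $K\ge2$, $W\ge8K^2$ and $Q\ge(2W)^{2K}$ be integers, and let $\eta\le Q^{-40}$. Let $P$ be a real polynomial of degree at most $K$, and let $J\subset[1,K]$ be a set of consecutive integers with largest element $k$. Call $j\in J$ good if $P^{(j)}(u)$ is $(Q,\eta)$-rational for at least $2K+1$ integers $u\in[1,W]$. If more than half of the elements of $J$ are good, then $P^{(k)}(z_0)$ is $(Q^{21},Q^{31}\eta)$-rational for some integer $z_0\in[1,W]$.
\end{Lemma}

\begin{proof}
Give good indices the weight $1$ and the others the weight $-1$. The total weight is positive. Starting just after a point where the partial sums (including the empty sum) are minimal, we find $j_0\in J$ such that
\begin{equation}\label{sun}
\text{at least half of the indices in $[j_0,j]$ are good, for every $j\in[j_0,k]$.}
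\end{equation}
In particular $j_0$ is good.

For good $j$, let $v_j,w_j$ be given by Lemma \ref{pade} for $P^{(j)}$, and put $R_j=w_j/v_j$. The $v_j$ have at most $K^2$ zeros in all. So some integer $z_0\in[3,W-3]$ has distance at least $3$ from all of them. On the disc $|z-z_0|\le2$, every divisor of $v_j$ in $\mathbb Z[z]$ has modulus at least $1$. Applying this to the complementary divisor, we see that the modulus is also at most $Q^7$. In particular $|R_j-P^{(j)}|\le Q^9\eta$ on this disc. Put $R=R_{j_0}$. Since $K!\le Q$, Cauchy's inequality gives
\begin{equation}\label{cauchy}
|R^{(m)}(z)-P^{(j_0+m)}(z)|\le Q^{10}\eta\qquad(|z-z_0|\le1,\ 0\le m\le K).
\end{equation}

Write $R=w/v$ in lowest terms in $\mathbb Z[z]$, so that $v\mid v_{j_0}$. Let $r$ be the product of the distinct non-constant irreducible factors of $v$. By induction, $vr^mR^{(m)}\in\mathbb Z[z]$ for all $m\ge0$.

Now let $m\ge0$ be the largest integer such that $j_0+m$ is good and $R^{(m)}=R_{j_0+m}$. Every zero of $r$ is a pole of $R^{(m)}$ of order at least $m+1$. By Gauss's lemma, $r^{m+1}$ divides $v_{j_0+m}$ in $\mathbb Z[z]$. Therefore
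\begin{equation}\label{height}
1\le|v(z)r(z)^{m'}|\le Q^{21}\qquad(|z-z_0|\le2,\ 0\le m'\le2m+2).
\end{equation}
Suppose that $j_0+2m+2\le k$. By \eqref{sun} there is a good $j=j_0+m'$ with $m<m'\le2m+2$. The polynomial $vr^{m'}v_j\,(R^{(m')}-R_j)$ has integer coefficients. On $|z-z_0|\le1$ its modulus is at most $2Q^{38}\eta<1$, so it vanishes identically. This contradicts the choice of $m$.

Thus $m'=k-j_0\le2m+1$. By \eqref{height}, $R^{(m')}(z_0)$ is a rational number with denominator at most $Q^{21}$, and \eqref{cauchy} finishes the proof.
\end{proof}

Here is the derivative test on which the paper rests.

\begin{Proposition}\label{test}
For $0<\epsilon\le1/10$ there is $\kappa=\kappa(\epsilon)>0$ with the following property. Let $1\le k<K$ be integers, let $H\ge1$, and let $g$ be a real $C^K$ function on an interval $I$. Assume that $|g^{(K)}|\le H^{-K}$ on $I$, and that $g^{(k)}(n)$ is not $(H^{\epsilon k},H^{-(1-\epsilon)k})$-rational for any integer $n\in I$. Then
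$$\sum_{n\in I}e(g(n))\ll|I|\,H^{-\kappa k^4/K^6}+H,$$
with an absolute implied constant.
\end{Proposition}

\begin{proof}
Put $\delta=H^{-\kappa k^4/K^6}$. We may assume that $\delta\le1/2$. Then $H\ge2^{1/\kappa}$, which is as large as we please in terms of $\epsilon$. Set
$$W=\lceil8K^2/\delta\rceil,\qquad X=[H^{1/2-\epsilon/8}],\qquad Q=\lceil H^{\epsilon k/200}\rceil.$$
Since $2K\le\delta^{-K}$, we have $K!\le(2W)^{2K}\le\delta^{-10K^2}\le H^{10\kappa}\le Q$.

Replace $n$ by $n+xy$, average over $1\le x,y\le X$, and cut the range of $n$ into blocks of $W$ integers. This introduces an error $O(H)$, and it suffices to prove that
\begin{equation}\label{block}
\sum_{u=1}^W\Big|\sum_{x,y\le X}e(g(n_0+u+xy))\Big|\ll\delta WX^2
\end{equation}
for integers $n_0$ with $[n_0,n_0+W+X^2]\subset I$. Let $P(z)$ be the Taylor polynomial of degree $K-1$ of $g(n_0+z)$ at $z=0$. Then
$$|g(n_0+z)-P(z)|\le\delta\ \ (0\le z\le W+X^2),\qquad|g^{(k)}(n_0+z)-P^{(k)}(z)|\le H^{-k}\ \ (0\le z\le W).$$
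Let $\mathcal U$ be the set of integers $u\in[1,W]$ with $|\sum_{x,y\le X}e(P(u+xy))|\ge\delta X^2$. If $\#\mathcal U<8K^2$, then \eqref{block} follows. Suppose that $\#\mathcal U\ge8K^2$.

Apply Lemma \ref{bilinear} with $Y=X$ and $\tau=\tau_0\lceil K/k\rceil$, and use $e^{-\tau}\le\tau^{-2}$. For $u\in\mathcal U$ we obtain
$$\prod_{j=1}^Kh\big(P^{(j)}(u)/j!,\,X^{2j}\big)\le H^{(C\tau_0^2\kappa+\tau_0^{-2})k^2}\le H^{\epsilon^2k^2/6400},$$
on choosing first $\tau_0$ large and then $\kappa$ small. So at most $\epsilon k/32$ of the factors exceed $Q$.

Let $J$ be the set of integers in $((1-\epsilon/4)k,k]$; it has at least $\epsilon k/4$ elements. If $j\in J$ and the $j$-th factor is at most $Q$, then $P^{(j)}(u)$ is $(Q,j!\,QX^{-2j})$-rational. As $X^2\ge H^{1-\epsilon/3}$, it is $(Q,\eta)$-rational with
$$\eta=Q^2H^{-(1-2\epsilon/3)k}\le Q^{-40}.$$
For each $u\in\mathcal U$ this holds for at least $7/8$ of the $j\in J$. Hence, for at least $3/4$ of the $j\in J$, it holds for at least half of the $u\in\mathcal U$.

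Lemma \ref{chain} now gives integers $z_0\in[1,W]$ and $1\le q\le Q^{21}\le H^{\epsilon k}$ with
$$\|qg^{(k)}(n_0+z_0)\|\le Q^{31}\eta+Q^{21}H^{-k}\le H^{-(1-\epsilon)k}.$$
This contradicts the hypothesis.
\end{proof}

We pass to primes by means of Vaughan's identity.

\begin{Lemma}\label{vaughan}
Let $f$ be real on an interval $I\subset[N,2N]$, and let $2\le U\le N^{1/4}$. Suppose that
\begin{enumerate}[(I)]
\item $\big|\sum_{n:\,mn\in I'}e(f(mn))\big|\le\delta N/m$ for all $m\le U$ and all intervals $I'\subset I$;
\item $\big|\sum_{M<m\le2M}\sum_{n:\,mn\in I}u_mv_ne(f(mn))\big|\le\delta N$ whenever $U\le M\le\sqrt{2N}$ and $|u_m|,|v_n|\le1$.
\end{enumerate}
Then $\sum_{n\in I}\omega(n)e(f(n))\ll\delta N\ell^2$.
\end{Lemma}

\begin{proof}
For $\omega=1$ take $m=1$ in (I). On integers exceeding $U$ we have
$$\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1+\mu_{>U}*(\Lambda_{>U}*1),$$
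where $\mu$ is the M\"obius function and subscripts restrict the support. Both bracketed functions are bounded by $\log$, and the first is supported on $[1,U^2]$. Apply (I) to the first term, after partial summation, and to the part $m\le U$ of the second. The rest splits into $O(\ell)$ sums as in (II), each multiplied by $O(\ell)$.
\end{proof}

By Cauchy's inequality, (II) holds with $O(\delta^{1/2})$ in place of $\delta$ as soon as
\begin{equation}\label{pairs}
\sum_{n:\,mn,\,m'n\in I}e\big(f(mn)-f(m'n)\big)\ll\delta N/M
\end{equation}
for all but $O(\delta M^2)$ pairs $m,m'\in(M,2M]$. In the next two proofs we cut the sums in (I) and \eqref{pairs} into progressions $n=n_0+bt$. We apply Proposition \ref{test} to
\begin{equation}\label{g}
g(t)=f(mn)\qquad\text{or}\qquad g(t)=f(mn)-f(m'n),
\end{equation}
respectively. In case (I) we put $M=m$.

\begin{Proposition}\label{smooth}
Let $k\ge1$ and $1\le T\le N^{k/8}$. Let $f$ be a real smooth function on an interval $I\subset[N,2N]$, on which
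$$|x(D_kf)'(x)|\ge T,\qquad|D_kf(x)|\le T^2,\qquad|D_{15k}f(x)|\le T^2.$$
Then $\sum_{n\in I}\omega(n)e(f(n))\ll NT^{-\kappa/k^3}\ell^2$.
\end{Proposition}

\begin{proof}
We may assume that $T\ge\exp(Ck^3)$. Take $U=N^{1/4}$, $R=T^{3/k}$ and $b=[N/(MR)]\ge1$. Then $1/(4R)\le b/n\le2/R$. Also, $g^{(j)}(t)$ is $(b/n)^j$ times $D_jf(mn)$ or $D_jf(mn)-D_jf(m'n)$.

The function $D_kf$ is monotone. In (I) we discard the interval on which $|D_kf|<T^{1/2}$, whose length is $O(NT^{-1/2})$. In \eqref{pairs} we discard the pairs with $|\log(m/m')|<T^{-1/2}$; the other pairs satisfy $|D_kf(mn)-D_kf(m'n)|\ge T^{1/2}$. In both cases the relative cost is $O(T^{-1/2}+N^{-1/4})=O(T^{-1/(2k)})$. On what remains,
$$T^{-2.6}<|g^{(k)}|\le T^{-0.9},\qquad|g^{(15k)}|\le T^{-42}.$$
So Proposition \ref{test} applies with $H=T^{2.8/k}$, $K=15k$ and $\epsilon=1/14$. Summing over the $b$ progressions, we get the bound
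$$O\big((N/M)T^{-\kappa/k^3}+bH\big)=O\big((N/M)T^{-\kappa/k^3}\big).$$
Lemma \ref{vaughan} completes the proof.
\end{proof}

The second estimate concerns functions close to a polynomial with a small leading coefficient.

\begin{Proposition}\label{nearpoly}
Let $k\ge1$, and let $f$ be real and smooth on $[N,2N]$ with $|D_{k+1}f|\le N^{k/100}$. Suppose that $\alpha=f^{(k)}(N)$ satisfies $N^{-0.9k}\le|\alpha|\le1$. Then
$$\sum_{N<n\le2N}e(f(n))\ll N|\alpha|^{\kappa/k^3},\qquad\sum_{N<n\le2N}\Lambda(n)e(f(n))\ll N|\alpha|^{\kappa/k^3}\ell^2.$$
\end{Proposition}

\begin{proof}
Put $H=|\alpha|^{-1/(50k)}\le N^{0.018}$, $U=H^{1/10}$ and $R=|\alpha|^{-1/k}H^{-1/2}\le N^{0.9}$. We may assume that $H\ge\exp(Ck^2)$. Let $a=1$ in case (I) and $a=[\min(R,M/U)]$ in case (II), and let $b=[R/a]$. Then
\begin{equation}\label{ab}
2^{-k}H^{-k/2}\le|\alpha|(ab)^k\le H^{-k/2}.
\end{equation}
Either $b=1$ or $Mb\le2UR$, so $2Mb\le N^{0.91}$. Moreover $|f^{(k)}-\alpha|\le N^{-0.99k}$ on $[N,2N]$. It follows that the functions \eqref{g} satisfy
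$$|g^{(k+1)}|\le H^{-(k+1)},\qquad|g^{(k)}-B(m)|\le H^{-2k},$$
where $B(m)=\alpha b^km^k$ in case (I) and $B(m)=\alpha b^k(m^k-m'^k)$ in case (II).

Let $Q=\lceil H^{k/100}\rceil$, and call $m$ exceptional if $B(m)$ is $(Q,2H^{-0.99k})$-rational. For other $m$, Proposition \ref{test} with $K=k+1$ and $\epsilon=1/100$ bounds the sum over $n$ by
$$O\big((N/M)H^{-\kappa/k^2}+bH\big)=O\big((N/M)H^{-\kappa/k^2}\big).$$
In case (I) no $m$ is exceptional, because $2^{-k}H^{-k/2}\le|B(m)|\le H^{-2k/5}$. Taking $m=1$ gives the first assertion.

In case (II) fix $m'$ and put $W=[H^{1/1000}]$. Suppose that a progression $m_0+au$ $(1\le u\le W)$ contains $2k+1$ exceptional integers. Apply Lemma \ref{pade} with $K=k$ to $B(m_0+az)$. By Cauchy's inequality on the unit circle, its two bounds hold also for the coefficients. Looking at the coefficient of degree $k+\deg v$, we find that $\alpha(ab)^k$ is $(Q^7,2Q^9H^{-0.99k})$-rational. This is impossible by \eqref{ab}.

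Since $aW\le M$, there are only $O(kM/W)=O(MH^{-1/2000})$ exceptional $m\in(M,2M]$. Now apply \eqref{pairs} and Lemma \ref{vaughan}.
\end{proof}

When $k$ is very small compared with $N$, the saving in Proposition \ref{nearpoly} need not beat the factor $\ell^2$. In that range we use primes in progressions.

\begin{Proposition}\label{small}
Fix $0<\beta<1/2$ and $A>0$, and let $N,k\to\infty$ with $k\le L^A$. Let $P(x)=\sum_{j\le k}a_jx^j$ be a real polynomial with $N^{-1/2}\le|a_k|\le\exp(-k^3\log^3k)$. Let $I\subset[N,2N]$ be an interval with $|I|\ge N\exp(-3\ell^\beta)$. Then $\sum_{n\in I}\Lambda(n)e(P(n))=o(|I|)$, uniformly in $P$ and $I$.
\end{Proposition}

\begin{proof}
Fix $\beta'\in(\beta,1/2)$, and put $\delta=\exp(-4\ell^\beta)$, $Z=\exp(\ell^{\beta'})$ and $U=Z^2$. Note that $Z^{O(k)}=\exp(o(\sqrt\ell))$. By Lemma \ref{vaughan} we may assume that (I) or (II) fails. We claim that there is then $q\in\mathbb N$ with
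\begin{equation}\label{major}
q\le Z^{O(k)},\qquad\|qa_j\|\le Z^{O(k)}N^{-j}\quad(1\le j\le k).
\end{equation}
We use Lemma \ref{bilinear} with $K=k$ and $\tau=\lceil2\log\ell\rceil$. If $|S|\gg\delta XY/\ell$ and $XY\le4N$, the bound in that lemma is less than $Z$. If also $X,Y>Z$, we conclude that $\prod_jh(\beta_j,X^jY^j)\le Z$. Hence some $q_0\le Z$ satisfies $\|q_0\beta_j\|\le Z^2(XY)^{-j}$ for all $j$.

Suppose that (II) fails. Perron's formula removes the condition $mn\in I$ at the cost of a factor $O(\ell)$ and a twist of the coefficients by $m^{it}$ and $n^{it}$. Taking $X=[2M]$ and $Y=[2N/M]$, we get \eqref{major}.

Suppose that (I) fails for some $m\le U$. Take $X=Y=[\sqrt{\delta N/(4m)}]$ and shift $n$ by $xy$. We find an integer $u\in[N,2N]$ with $|\sum_{x,y\le X}e(P(u+mxy))|\ge\delta X^2/4$. So $q=q_0m^k$ satisfies $\|qP^{(j)}(u)/j!\|\le Z^{O(k)}N^{-j}$ for $1\le j\le k$. Now \eqref{major} follows from $a_i=\sum_{j\ge i}\binom ji(-u)^{j-i}P^{(j)}(u)/j!$.

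After cancelling a common factor, \eqref{major} gives $P=F/q+E$. Here $F\in\mathbb Z[x]$ has degree at most $k$, $F(0)=0$, no prime factor of $q$ divides all coefficients of $F$, and $|E'|\le Z^{O(k)}/N$ on $[N,2N]$. The coefficient of $x^k$ in $F/q$ differs from $a_k$ by less than $|a_k|/2$. Thus
\begin{equation}\label{qlarge}
q\ge1/(2|a_k|)\ge\exp(\tfrac12k^3\log^3k).
\end{equation}

For $x\in[N,2N]$ and $(a,q)=1$, the Landau--Page theorem \cite[Chapter 20]{Da} states that
$$\sum_{n\le x,\ n\equiv a\ (q)}\Lambda(n)=\frac{x}{\varphi(q)}-\frac{\chi_1(a)x^{\beta_1}}{\varphi(q)\beta_1}+O\big(Ne^{-\kappa\sqrt\ell}\big).$$
The middle term occurs only if a real character $\chi_1$ mod $q$ has an exceptional zero $\beta_1<1$. By partial summation, it therefore suffices to prove that
$$\frac1{\varphi(q)}\sum_{a\bmod q}\chi(a)e(F(a)/q)=o(1)$$
for every real character $\chi$ mod $q$, including the principal one. This average is a product of similar averages $S_p$ over the prime powers $p^\nu\,\|\,q$, in which $F$ is multiplied by an integer prime to $p$. Since $|S_p|\le1$, we need only one small factor. By \eqref{qlarge} there is $p^\nu\,\|\,q$ such that either
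$$\text{(a)}\ \ p>k^2\log k,\qquad\text{or}\qquad\text{(b)}\ \ p\le k^2\log k\ \text{ and }\ p^\nu\ge\exp(\tfrac12k\log^2k).$$

In case (a) with $\nu=1$, Weil's bound gives $|S_p|\le2k/\sqrt p=o(1)$. Otherwise $\nu\ge2$, and $\nu\ge6$ in case (b). Put $\nu'=[\nu/2]$. A real character mod $p^\nu$ has period $p$, or $8$ if $p=2$, so it is invariant under $a\mapsto a+p^{\nu-\nu'}t$. Averaging over $t$ gives $|S_p|\le2\sigma$, where $\sigma$ is the density of the integers $a$ with $p^{\nu'}\mid F'(a)$. In case (a), $\sigma\le k/p=o(1)$.

In case (b) we may assume $\sigma>0$. Some block of $W=\lceil k/\sigma\rceil$ consecutive integers contains $k$ such integers $a$. By Lagrange interpolation, all coefficients of $F'$ have $p$-adic absolute value at most $p^{-\nu'}W^{k-1}$. One of them has $p$-adic absolute value at least $1/k$. Hence $p^{\nu'}\le W^k$, and $\sigma\le2kp^{-\nu'/k}\le2k\exp(-\frac16\log^2k)=o(1)$.
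\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
For polynomials the result is due to Weyl and to Rhin \cite{Rh1}. So let $\xi$ be a non-polynomial series. Its non-zero multiples satisfy the same hypotheses. By Weyl's criterion and partial summation, it suffices to prove that $\sum_{N<n\le2N}\omega(n)e(\xi(n))=o(N)$. Implied constants may now depend on $\xi$.

We may assume $c>1$. The growth condition at $\log x=(\theta_i/2)^{1/(c-1)}$ gives, for some $\eta>0$ and all large $i$,
\begin{equation}\label{coeff}
|\alpha_i|\le\exp(-\theta_i^{3+\eta}).
\end{equation}
Put $\Theta=(4\ell)^{1/(2+\eta)}$. On $[N,2N]$, a term with $\theta_i>\Theta$ is at most $N^{-2\theta_i}$. So we may replace $\xi$ by $f(x)=\sum_{i\le r}\alpha_ix^{\theta_i}$, where $r\ll\Theta$ is the number of exponents up to $\Theta$.

Fix $\beta<1/2$ with $3\beta>1+1/(2+\eta)$. Then $\beta>1/(2+\eta)$, so $\Theta\log\ell=o(\ell^\beta)$. Define
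$$\Phi_j=\sum_{i\le r}|\alpha_i(\theta_i)_j|N^{\theta_i},\qquad T_j=\exp(j^3L+\ell^\beta).$$
For $j\le\ell$ and $x\in[N,2N]$ we have
\begin{equation}\label{Phi}
\Phi_0\ll N^\Theta,\qquad\Phi_{j+1}\le\ell\,\Phi_j,\qquad|D_jf(x)|\le2^\Theta\Phi_j.
\end{equation}
Let $k+1$ be the least positive integer $j$ with $\Phi_j\le T_j$. By \eqref{Phi} and the choice of $\beta$, $k<\ell^\beta$. For each fixed $j$ some $\alpha_i(\theta_i)_j$ is non-zero, so $\Phi_j\gg_jN^{\theta_1}$, whereas $T_j=N^{o(1)}$. Hence $k\to\infty$ as $N\to\infty$. We distinguish two cases.

\emph{Case I: $\Phi_k\le N^{k/8}$.} Put $T=\Phi_k^{2/3}$. Since $\Phi_k>T_k$, \eqref{Phi} shows that $|D_kf|$ and $|D_{15k}f|$ are at most $T^2$. At $x=Ne^t$, the function $x(D_kf)'(x)$ equals
$$\psi(t)=\sum_{i\le r}c_ie^{\theta_it},\qquad c_i=\alpha_i\theta_i(\theta_i)_kN^{\theta_i}.$$
By Rolle's theorem, each of $\psi\pm T$ has at most $r$ real zeros. So $[0,\log2]$ splits into at most $2r+1$ intervals, on each of which $|\psi|\ge T$ or $|\psi|\le T$.

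The intervals of the second kind are short, by a simple form of Tur\'an's lemma. Indeed, let $d=\ell^{-2}$ and suppose that $|\psi|\le T$ on $[t_0,t_0+rd]$ with $t_0\ge0$. Let $\mathcal S$ be the shift by $d$, and evaluate $\prod_{j\ne i}(\mathcal S-e^{\theta_jd})\psi$ at $t_0$. This gives
$$|c_i|\prod_{j\ne i}|e^{\theta_id}-e^{\theta_jd}|\le3^rT.$$
Each factor of the product is $\gg d$, because the exponents are separated. Summing over $i$, we get $\Phi_k\le T\exp(O(\Theta\log\ell))$. This contradicts $\Phi_k/T\ge\exp(\ell^\beta/3)$.

We estimate trivially on the intervals of the second kind, and use Proposition \ref{smooth} on the others. As $T\ge\exp(\frac23k^3L)$, the whole sum is
$$\ll\ell\,(Nr^2\ell^{-2}+r)+rN\ell^2e^{-\kappa L}=o(N).$$

\emph{Case II: $\Phi_k>N^{k/8}$.} Since $k<\ell^\beta$, we have $\log T_{k+1}=o(k\ell)$. Therefore
$$|D_{k+1}f|\le2^\Theta T_{k+1}\le N^{k/100}.$$
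The terms with $|\theta_i-k|\ge1/\ell$ contribute at most $\ell\Phi_{k+1}=o(\Phi_k)$ to $\Phi_k$. By separation there is exactly one other term, say the $i$-th. So $\alpha=f^{(k)}(N)$ satisfies $|\alpha|N^k\sim\Phi_k\sim|\alpha_i(\theta_i)_k|N^{\theta_i}$. Together with \eqref{coeff}, this gives
\begin{equation}\label{alpha}
N^{-0.9k}\le|\alpha|\le\exp(-k^{3+\eta/2}).
\end{equation}
Proposition \ref{nearpoly} now settles the case $\omega=1$. It also settles the case $\omega=\Lambda$ if $|\alpha|\le\exp(-k^3L)$.

Suppose finally that $|\alpha|>\exp(-k^3L)$. Then $k\le L^{2/\eta}$ by \eqref{alpha}, and so $|D_{k+1}f|\le\exp(2\ell^\beta)$. Let $P$ be the Taylor polynomial of $f$ at $N$ of degree $k$. Then $|(f-P)'|\le\exp(2\ell^\beta)/N$ on $[N,2N]$. Cut $(N,2N]$ into intervals of length between $N\exp(-3\ell^\beta)$ and twice that. On each of them $f-P$ is constant up to $o(1)$. The leading coefficient $\alpha/k!$ of $P$ satisfies the hypothesis of Proposition \ref{small}, which finishes the proof.
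\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
For (i) it suffices to show that
\begin{equation}\label{local}
\sum_{n\in I}\omega(n)e(\lambda f(n))=\int_Ie(\lambda f(x))\,dx+O(Ne^{-\kappa L})
\end{equation}
for all intervals $I\subset[N,N+N/\ell]$ and all $|\lambda|\le N$. Indeed, $O(\log^2X)$ such intervals cover $[\sqrt X,X]$.

Put $F(t)=\lambda e^{G(t)}$ and $V=|F(\ell)|$. By Cauchy's inequality, $G^{(j)}(t)\ll\ell^{c-j}$ for $j=1,2,3$ and complex $|t-\ell|\le100$. Consequently
\begin{equation}\label{Fbound}
|F(t)|\le Ve^{\sqrt\ell}\quad(|t-\ell|\le100),\qquad|\lambda f(z)|\asymp V\quad(|z-N|\le3N/\ell).
\end{equation}
If $V\le e^L$, then \eqref{local} follows by partial summation, using the prime number theorem with its classical error term when $\omega=\Lambda$.

Let $V>e^L$. The function $\lambda f'$ is monotone and has size $\gg V/N$ on $I$, so the integral in \eqref{local} is $O(N/V)$. We bound the sum by applying Proposition \ref{smooth} to $\lambda f$ with
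$$T=V^{2/3},\qquad k=\lceil8\ell^{-1}\log V\rceil\ll\ell^{c-1}.$$
Clearly $T\le N^{k/8}$. Also $k^{-3}\log T\gg L$: this is clear for $k=1$, and for $k\ge2$ we have $k^{-3}\log T\gg\ell/k^2\gg\ell^{3-2c}$. Let $\psi(t)$ be the value of $\lambda x(D_kf)'(x)$ at $x=e^t$.

If $V\le\exp(\ell^{3/4})$, then $k=1$ and $|\psi|=(G'^2+G'')|F|\ge T$ on $\log I$. By \eqref{Fbound} and Cauchy's inequality, $\lambda D_1f$ and $\lambda D_{15}f$ are $O(\ell^{15}V)=o(T^2)$ on $I$. So Proposition \ref{smooth} applies on all of $I$.

Now let $V>\exp(\ell^{3/4})$. Use Cauchy's inequality on circles of radius $|x|/2$, and note that $k\log k=o(\sqrt\ell)$. We get
\begin{equation}\label{psiup}
|\psi(t)|,\ |\lambda D_jf(e^t)|\le Ve^{2\sqrt\ell}\le T^2\qquad(|t-\ell|\le99,\ j\le15k).
\end{equation}
To bound $\psi$ from below, we continue $f$ once around the origin. The function $u(z)=\lambda zf'(z)$ satisfies $u(e^t)=F'(t)$ and $e^{kt}u^{(k)}(e^t)=\psi(t)$. Taylor's formula along the circle $|z|=N$ gives
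$$|F'(\ell+2\pi i)-F'(\ell)|=\Big|\int\frac{(N-z)^{k-1}}{(k-1)!}u^{(k)}(z)\,dz\Big|\le4\pi\max_{0\le y\le2\pi}|\psi(\ell+iy)|.$$
On the other hand $F'=G'F$, and $G$ is real on the real axis. By Definition \ref{adm}(ii),
$$\log\Big|\frac{F'(\ell+2\pi i)}{F'(\ell)}\Big|=-2\pi^2G''(\ell)+O\big(G''(\ell)^2+\ell^{c-3}\big)\le-\ell^{-3/2}.$$
Hence $|\psi(t_1)|\ge V\ell^{-2}$ for some $t_1$ with $|t_1-\ell|\le2\pi$.

The disc $|t-t_1|\le8$ contains $\log I$. By \eqref{psiup} and Jensen's formula, $\psi\pm T$ has $O(\sqrt\ell)$ zeros in this disc. So the part of $I$ where $|\psi(\log x)|\ge T$ consists of $O(\sqrt\ell)$ intervals, and Proposition \ref{smooth} applies to each.

For the rest of $I$ we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Le}. It says that if $\phi$ is holomorphic with $|\phi|\le\mathcal M$ on $|z|\le2eR$, $\phi(0)=1$ and $0<\epsilon<1$, then
$$\log|\phi|\ge-\big(2+\log(3e/(2\epsilon))\big)\log\mathcal M$$
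on $|z|\le R$, outside discs whose radii have sum at most $4\epsilon R$. Take $\phi(z)=\psi(t_1+z)/\psi(t_1)$, $R=8$ and $\epsilon=e^{-L}$. Outside the discs, $|\psi|\ge V\exp(-O(L\sqrt\ell))\ge T$. Thus the rest of $I$ consists of $O(\sqrt\ell)$ intervals of total length $O(Ne^{-L})$. This proves \eqref{local}.

For (ii), fix $\lambda\ne0$. Since $G(t)/t\to\infty$, we have $k>\deg P$ for large $N$. Adding $P$ to $\lambda f$ then does not affect the hypotheses of Proposition \ref{smooth}. So $\sum_{n\in I}\Lambda(n)e(\lambda f(n)+P(n))\ll Ne^{-\kappa L}$, and Weyl's criterion applies.
\end{proof}

We turn to some consequences.

\begin{Corollary}\label{entire}
Theorem \ref{baker} holds for every $c<3/2$. The same is true along the integers, and along the primes in any reduced residue class.
\end{Corollary}

\begin{proof}
If $f(z)=\sum a_jz^j$, then $\sum|a_j|x^j\le2\max_{|z|=2x}|f(z)|$. So Theorem \ref{series} applies to $m(f(x)-f(0))+jx/q$ for all integers $m\ne0$, $j$ and $q\ge1$. The characters $e(jp/q)$ detect the residue classes mod $q$.
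\end{proof}

\begin{Definition}
Real functions $f_1,\dots,f_l$ are \emph{independent along primes} if $(\sum_i\lambda_if_i(p)+P(p))_{p\in\mathcal P}$ is u.d. mod $1$ for every non-zero $(\lambda_i)\in\mathbb R^l$ and every $P\in\mathbb R[x]$.
\end{Definition}

\begin{Corollary}\label{families}
The following families are independent along primes:
\begin{enumerate}[(i)]
\item series as in Theorem \ref{series}, with a common sequence of exponents, no non-trivial linear combination of which is a polynomial;
\item a single admissible function;
\item the functions $\exp((\log x)^{c_i})$ with distinct $c_1,\dots,c_l\in(1,3/2)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Adding finitely many exponents preserves separation, so (i) follows from Theorem \ref{series}. Part (ii) is Theorem \ref{regular}(ii). In (iii), a non-trivial combination equals $\pm\exp(G(\log x))$ with $G(t)=t^{c_i}+\mathrm{const}+O(e^{-|t|})$ in a narrow sector, for some $i$. So it is admissible up to sign.
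\end{proof}

\begin{Proposition}\label{floor}
Let $f_1,\dots,f_l$ be independent along primes, let $P\in\mathbb R[x]$, and let $(y_i)\in\mathbb R^l\setminus\mathbb Z^l$. Then
$$\lim_{N\to\infty}\frac1N\sum_{n=1}^Ne\Big(P(p_n)+\sum_iy_i[f_i(p_n)]\Big)=0.$$
\end{Proposition}

\begin{proof}
The summand is $e(P(p_n)+\sum_iy_if_i(p_n))$ times the value of $u(s)=e(-\sum_iy_i\{s_i\})$ at the point $(f_i(p_n))_{i\le l}$. These points are u.d. in $\mathbb T^l$, and $u$ is Riemann integrable. So we may replace $u$ by a trigonometric polynomial close to it in $L^1(\mathbb T^l)$. Each resulting phase is $P+\sum_i(y_i+m_i)f_i$ with integers $m_i$, and $(y_i+m_i)_{i\le l}\ne0$.
\end{proof}

\section{Ergodic theorems along sequences of superpolynomial growth}

We begin with the extension of the mean ergodic theorem \cite[Theorem 3.1]{BKMST}.

\begin{Theorem}
Let $f_1,\dots,f_l$ be independent along primes, and let $U_1,\dots,U_l$ be commuting unitary operators on a Hilbert space. Then $\frac1N\sum_{n=1}^NU_1^{[f_1(p_n)]}\cdots U_l^{[f_l(p_n)]}$ converges strongly to the orthogonal projection onto the vectors fixed by all $U_i$.
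\end{Theorem}

\begin{proof}
By Proposition \ref{floor}, the corresponding exponential sums converge boundedly on $\mathbb T^l$ to the indicator of $\{0\}$. Apply the spectral theorem.
\end{proof}

The main result of this section is the following.

\begin{Theorem}\label{pointwise}
Let $f$ be admissible, let $T$ be an invertible measure preserving transformation of a probability space, and let $g\in L^r$ with $r>1$. Then
$$\frac1N\sum_{n=1}^Ng(T^{[f(p_n)]}x)\qquad\text{and}\qquad\frac1N\sum_{n=1}^Ng(T^{[f(n)]}x)$$
converge almost everywhere to the conditional expectation of $g$ on the invariant sets.
\end{Theorem}

We compare these averages with weighted Birkhoff averages. This scheme is standard and is also followed in \cite{DMW}; the new input is Theorem \ref{regular}.

\begin{Lemma}\label{multiplier}
Let $f$ be admissible and $A>0$. Uniformly for $\theta\in[0,1]$,
$$\sum_{n\le X}\omega(n)e(\theta[f(n)])-\int_0^Xe(\theta[f(y)])\,dy\ll X(\log X)^{-A}.$$
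\end{Lemma}

\begin{proof}
Let $\nu_1$ and $\nu_2$ be the images under $f$ of the measures $X^{-1}\sum_{n\le X}\omega(n)\delta_n$ and $X^{-1}1_{[0,X]}\,dy$. Put $\nu=\nu_1-\nu_2$ and $\Delta=(\log X)^{-A}$. Choose a smooth $\rho:\mathbb T\to[0,1]$ which equals $1$ for $\|s\|\le\Delta$, vanishes for $\|s\|\ge2\Delta$, and has $\rho^{(j)}\ll\Delta^{-j}$ for $j=1,2$.

The $m$-th Fourier coefficients of $\rho(s)$ and of $(1-\rho(s))e(-\theta\{s\})$ are $O(\Delta^{-2}(1+|m|)^{-2})$. Use Theorem \ref{regular}(i) with exponent $3A$ for $|m|\le\sqrt X-1$, and the trivial bound for other $m$. This gives
$$\int\rho\,d\nu\ll\Delta,\qquad\int(1-\rho(s))e(\theta[s])\,d\nu(s)\ll\Delta.$$
What is left is at most $\int\rho\,d(\nu_1+\nu_2)=\int\rho\,d\nu+2\int\rho\,d\nu_2$. Since $f$ is convex, $\nu_2$ has a non-increasing density on $[f(0),f(X)]$. So $\int\rho\,d\nu_2\ll\Delta+1/X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
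We may assume that $r\le2$ and $g\ge0$. Let $g^*$ be the conditional expectation in the statement. When $\omega=\Lambda$ we restrict $\omega$ to the primes, which does not affect Lemma \ref{multiplier}. Put
$$A_Xg=\frac1X\sum_{n\le X}\omega(n)\,g\circ T^{[f(n)]},\qquad B_Xg=\frac1X\int_{f(0)}^{f(X)}g\circ T^{[s]}\;(f^{-1})'(s)\,ds.$$
The weight $(f^{-1})'$ is non-increasing and has integral $X$ over this range. So $B_Xg\to g^*$ almost everywhere, by Birkhoff's theorem and integration by parts.

By Lemma \ref{multiplier} and the spectral theorem, $A_X-B_X$ has norm $O((\log X)^{-A})$ on $L^2$ for every $A$. Its norm on $L^1$ is $O(1)$. By interpolation, its norm on $L^r$ is $O((\log X)^{-2})$. For each $\gamma>1$ it follows that $\sum_j\|(A_{\gamma^j}-B_{\gamma^j})g\|_r<\infty$, and so $A_{\gamma^j}g\to g^*$ almost everywhere.

As $XA_Xg$ is non-decreasing in $X$, all limit points of $A_Xg(x)$ lie between $g^*(x)/\gamma$ and $\gamma g^*(x)$ for almost every $x$. Let $\gamma\to1$ along a sequence. In the case of primes, remove the weight $\log p$ by partial summation.
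\end{proof}

\section{Application to nice $FC^+$ sets}

\begin{Definition}[\cite{BL}]
An infinite set $D\subset\mathbb Z^m$ is a \emph{nice $FC^+$ set} if every finite positive measure $\sigma$ on $\mathbb T^m$ satisfies $\sigma(\{0\})\le\limsup_{\mathbf d\in D,\,|\mathbf d|\to\infty}|\hat\sigma(\mathbf d)|$.
\end{Definition}

Such sets are van der Corput sets and sets of nice recurrence; see \cite{BL} and \cite[Section 4]{BKMST}.

\begin{Theorem}\label{fc}
Let $f_1,\dots,f_l$ be independent along primes, for instance a family from Corollary \ref{families}. Let $a_1,\dots,a_k$ $(k\ge1)$ be distinct positive integers. Fix a sign, and put
$$\mathbf d_p=\big((p\pm1)^{a_1},\dots,(p\pm1)^{a_k},[f_1(p)],\dots,[f_l(p)]\big).$$
For every finite positive measure $\sigma$ on $\mathbb T^{k+l}$ and every $\epsilon>0$, the primes with $\operatorname{Re}\hat\sigma(\mathbf d_p)\ge\sigma(\{0\})-\epsilon$ have positive lower relative density in $\mathcal P$. In particular, $\{\mathbf d_p:p\in\mathcal P\}$ is a nice $FC^+$ set.
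\end{Theorem}

\begin{proof}
We follow the argument of \cite{BL} and \cite{BKMST}. Let $\mathcal P_q$ be the set of primes for which $q$ divides $p\pm1$ and every $[f_i(p)]$. Its indicator function is
$$q^{-l-1}\sum_{j_0,\dots,j_l\bmod q}e\Big(\frac{j_0(p\pm1)+\sum_ij_i[f_i(p)]}q\Big).$$
By Proposition \ref{floor} and the prime number theorem in progressions, $\mathcal P_q$ has relative density $q^{-l}/\varphi(q)$.

Let $\mathbf x\in\mathbb T^{k+l}$ have an irrational coordinate, and multiply the expansion above by $e(\mathbf x\cdot\mathbf d_p)$. Each term has the form $e(P(p)+\sum_iy_i[f_i(p)])$. Either $(y_i)\notin\mathbb Z^l$, or $(y_i)\in\mathbb Z^l$ and $P$ has an irrational non-constant coefficient. By Proposition \ref{floor} or Theorem \ref{old}, respectively, the term has mean zero. So $e(\mathbf x\cdot\mathbf d_p)$ has mean zero over $\mathcal P_q$. If instead $q\mathbf x=0$, then $e(\mathbf x\cdot\mathbf d_p)=1$ on $\mathcal P_q$.

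Choose $q$ so that the rational points with $q\mathbf x\ne0$ have $\sigma$-measure less than $\epsilon/2$. By dominated convergence, the averages of $\operatorname{Re}\hat\sigma(\mathbf d_p)$ over $\mathcal P_q$ have lower limit at least $\sigma(\{0\})-\epsilon/2$. Since $\hat\sigma$ is bounded, the theorem follows.
\end{proof}

\begin{Corollary}
Let $\mathbf d_p$ be as in Theorem \ref{fc}, and let $E\subset\mathbb Z^{k+l}$ have upper Banach density $d^*(E)>0$. For every $\epsilon>0$, the primes $p$ with
$$d^*\big(E\cap(E-\mathbf d_p)\big)\ge d^*(E)^2-\epsilon$$
have positive lower relative density in $\mathcal P$.
\end{Corollary}

\begin{proof}
Furstenberg's correspondence principle gives a measure preserving $\mathbb Z^{k+l}$-action and a set $A$ with $\mu(A)=d^*(E)$ and $d^*(E\cap(E-\mathbf d))\ge\mu(A\cap T^{-\mathbf d}A)$ for all $\mathbf d$. The spectral measure $\sigma$ of $1_A$ has $\hat\sigma(\mathbf d)=\mu(A\cap T^{-\mathbf d}A)$ and $\sigma(\{0\})\ge\mu(A)^2$. Apply Theorem \ref{fc}.
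\end{proof}

\end{document}
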